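\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,braket,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\textbf{Optimal 1D Cluster State Generation\\ under Relaxation and Dephasing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measurement-based quantum computation starts from a cluster state, and noise damages this state while it is being made. We ask for the best fidelity $F_{\rm opt}$ that any pulse sequence can reach on $N$ qubits with nearest-neighbor couplings of strength at most $J$, unlimited single-qubit control, and $T_1$, $T_2$ noise. Let $\tau=\pi/4J$ and $1/T_\phi=1/T_2-1/2T_1$. For rings with $T_2\ge 4T_1/3$ we prove
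\[
-\ln F_{\rm opt}=N\tau\Bigl(\frac1{4T_1}+\frac5{16T_\phi}\Bigr)\bigl[1+O(\tau/T_2)\bigr]
\]
uniformly in $N\ge4$. For every shorter $T_2$ the leading term is correct within $6.4\%$. Open chains obey the same law up to a boundary term, which we find exactly for pure relaxation. The proof rests on a sharp speed limit for creating two ebits. That limit also shows that $\tau$ is the minimum preparation time of all ladder cluster states and all ring cluster states with $N\ge4$.
\end{abstract}

\section{Introduction}

A quantum computer has to build entanglement faster than its environment destroys it. In measurement-based quantum computing (MBQC) all of the entanglement is built at the start, in the form of a cluster state, and the algorithm then needs only single-qubit measurements \cite{BR,RB}. The fidelity of this first step is therefore a basic figure of merit for the hardware.

You et al.\ showed how an array of superconducting charge qubits can produce a cluster state in a single step \cite{You}. Sharma rederived their protocol and simulated it on four qubits with relaxation and dephasing, finding dephasing to be the more harmful of the two \cite{Sharma}. That study concerns one protocol at one size. It leaves open how much of the loss could be removed by better control.

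Earlier work on optimal control addresses mostly the duration. Fisher et al.\ found that some complete-graph states can be made faster than by plain Ising evolution. Numerically, they found no speedup for the four-qubit ring or the $2\times3$ ladder \cite{Fisher}. Ran obtained attainable entanglement-time bounds for open and periodic Ising chains controlled about a single axis, where the dynamics is that of free fermions \cite{Ran}. The motion of Schmidt coefficients under fast local control, which is our starting point, was studied by D\"ur et al.\ \cite{Dur} and by Malvetti and Van Damme \cite{Malvetti,MVD}.

For decoherence, the first-order error of a given protocol is known \cite{Abad}, and there are general control-independent bounds \cite{KY,Larsen}. The closest sharp result known to us concerns two Rydberg atoms. There Doultsinos et al., improving on Wesenberg et al., converted a bound on the entangling rate into the minimum decay error of a Bell pair \cite{Wesenberg,Doultsinos}.

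This paper obtains a sharp result of that kind for cluster states of any length, with no restriction on the local controls or on the duration. The protocol that attains it is the field-free Ising evolution, which goes back to Ref.~\cite{BR}. What is new is the proof that no other protocol does better. Section~2 fixes the model, Section~3 derives the speed limits, and Section~4 relates them to the fidelity. Section~5 gives the results, with the main one in Theorem~\ref{thm:main}, and Sections~6 and~7 discuss them.

\section{Theoretical Background}

\subsection{Cluster States}

We consider $N\ge4$ qubits on a ring or an open chain. Qubit $j$ has $n_j\in\{1,2\}$ neighbors. The target is
\[
\ket{\cC}=\prod_{\text{bonds}}\mathrm{CZ}_{j,j+1}\ket{+}^{\otimes N},\qquad \ket+=(\ket0+\ket1)/\sqrt2 .
\]
Across any cut, such a state has $2^k$ equal nonzero Schmidt coefficients, where $k$ is the binary rank of the adjacency matrix between the two sides \cite{Hein}. Thus every qubit is maximally mixed. So is every \emph{interior pair}, meaning two neighbors neither of which ends a chain. Cutting a chain at one bond gives two coefficients $1/\sqrt2$.

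\subsection{Charge Qubits and General Controls}

We set $\hbar=1$. At the charge degeneracy point, the Hamiltonian of Refs.~\cite{You,Sharma} is, up to a constant,
\begin{equation}\label{eq:HY}
H_Y=H_0-J\sum_jn_jX_j,\qquad H_0=J\sum_{\text{bonds}}X_jX_{j+1}.
\end{equation}
In their notation $J=g/4$. Both $H_Y$ and $H_0$ turn $\ket0^{\otimes N}$ into $\ket\cC$, up to single-qubit rotations, in the time
\[
\tau=\pi/4J .
\]

A \emph{protocol} starts from $\ket0^{\otimes N}$, lasts for any time $T$, and uses any piecewise continuous Hamiltonian
\begin{equation}\label{eq:H}
H(t)=\sum_j\bm b_j(t)\cdot\bm\sigma_j+\sum_{\text{bonds}}h_j(t),\qquad
h_j=\sum_{a,b}J_j^{ab}(t)\,\sigma^a_j\sigma^b_{j+1}.
\end{equation}
The fields $\bm b_j$ are unrestricted, and instantaneous single-qubit pulses may be inserted. The only constraint is that the singular values of each $3\times3$ matrix $J_j^{ab}$ sum to at most $J$. Equivalently, $h_j/J$ is a convex combination of Ising terms $(\bm n\cdot\bm\sigma_j)(\bm n'\cdot\bm\sigma_{j+1})$ with unit vectors $\bm n,\bm n'$. This class includes $H_Y$, gate sequences, dynamical decoupling and numerically optimized pulses.

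\subsection{The One-Bond Speed Limit}

Let $s_1$ be the largest Schmidt coefficient across a cut. Then $\arccos s_1$ is the Fubini--Study distance to the set of product states. Terms of $H$ that do not cross the cut preserve this distance. If just one bond crosses the cut, we therefore have the familiar bound (compare \cite{Dur})
\begin{equation}\label{eq:onebond}
\Bigl|\frac{d}{dt}\arccos s_1\Bigr|\le J .
\end{equation}

One ebit thus takes time $\tau$. It does not follow that two ebits need twice as much interaction. Asymptotically, an Ising bond with local ancillas yields about $1.91J$ ebits per unit time \cite{Childs}, which exceeds $1/\tau\approx1.27J$. The next section shows that there is no such saving for a four-level system.

\section{Derivation \& Verification of the Speed Limits}

\subsection{The Two-Ebit Angle: Definition and Properties}

Let a state in $\mathbb C^4\otimes\mathbb C^n$ have Schmidt coefficients $s_1\ge s_2\ge s_3\ge s_4\ge0$, and put
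\[
\mu_1=s_1^2+s_2^2-s_3^2-s_4^2,\qquad \mu_2=s_1^2-s_2^2+s_3^2-s_4^2 .
\]
We attach two angles $\alpha,\beta$ to the state.

\paragraph{Case I: $s_1s_4\le s_2s_3$.} With both polar angles in $[0,\pi/2]$, write
\begin{align*}
(s_1-s_4,\ s_2+s_3)&=R\,(\cos(\alpha+\beta),\ \sin(\alpha+\beta)),\\
(s_1+s_4,\ s_2-s_3)&=Q\,(\cos(\alpha-\beta),\ \sin(\alpha-\beta)).
\end{align*}
Then $R^2+Q^2=2$ and $0<Q\le R$, and
\[
RQ\cos2\beta=\mu_1,\qquad RQ\cos2\alpha=\mu_2,\qquad RQ\sin2\beta=2(s_1s_3+s_2s_4).
\]
These three numbers are nonnegative, so $0\le\beta\le\alpha\le\pi/4$.

\paragraph{Case II: $s_1s_4>s_2s_3$.} Write
\begin{equation}\label{eq:caseII}
(s_1,s_2,s_3,s_4)=(\cos\beta\cos\alpha,\ \cos\beta\sin\alpha,\ \sin\beta\cos\zeta,\ \sin\beta\sin\zeta).
\end{equation}
All three angles lie in $[0,\pi/4]$, and $\alpha<\zeta$. Here $\mu_1=\cos2\beta$ and $\mu_2=\cos^2\beta\cos2\alpha+\sin^2\beta\cos2\zeta$.

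\medskip
On the border between the cases, Eq.~\eqref{eq:caseII} holds with $\zeta=\alpha$, and the two definitions agree. In both cases
\begin{equation}\label{eq:mu}
0\le\mu_1\le\cos2\beta,\qquad 0\le\mu_2\le\cos2\alpha .
\end{equation}
We call $\Theta=\alpha+\beta$ the \emph{two-ebit angle}. It is a continuous function of the state. It equals $0$ on product states and $\pi/2$ when all $s_k=1/2$.

\subsection{Evolution of the Two-Ebit Angle}

Let $A,B$ be Hermitian $4\times4$ matrices of norm at most $1$, and let $M_{kl}=\im(A_{kl}B_{kl})$. The matrix $M$ is antisymmetric, and by Cauchy--Schwarz
\begin{equation}\label{eq:row}
\sum_l|M_{kl}|\le1\quad\text{for every }k .
\end{equation}
We call an array $c=(c_{12},c_{34};\,c_{13},c_{24};\,c_{14},c_{23})$ \emph{admissible} if $|\sum_{k<l}c_{kl}M_{kl}|\le1$ for all such $A,B$. Admissible arrays form a convex set. Two further inequalities are proved in Appendix~1.

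\begin{lemma}\label{lem:matrix}
\emph{(a)} For real unit vectors $x,y\in\mathbb R^2$,
\[
|M_{12}|+\Bigl|\sum_{k,l=1}^2x_ky_lM_{k,l+2}\Bigr|\le1 .
\]
\emph{(b)} If $|b_i|\le1$ and $1-b_1^2-b_2^2-b_3^2+2b_1b_2b_3\ge0$, then the array
\[
\tfrac12(1+b_1,1-b_1;\ 1+b_2,1-b_2;\ 1+b_3,1-b_3)
\]
is admissible.
\end{lemma}

\begin{theorem}[Two-ebit speed limit]\label{thm:speed}
Let a state in $\mathbb C^4\otimes\mathbb C^n$ evolve under arbitrary Hamiltonians on the two factors and an interaction $\sum_\nu g_\nu(t)A_\nu(t)\otimes B_\nu(t)$. Suppose that $A_\nu,B_\nu$ are Hermitian of norm at most $1$ and that $\sum_\nu|g_\nu|\le G$. Then
\[
|\Theta(t)-\Theta(t')|\le G\,|t-t'| .
\]
\end{theorem}

\begin{proof}
The angle $\Theta$ is continuous and invariant under unitaries on either factor. By the Trotter formula it suffices to treat $e^{-itA\otimes B}\ket\psi$, with $G=1$. We may take $n\ge4$.

By continuity we may also assume that initially the $s_k$ are distinct and nonzero and that $s_is_j\ne s_ks_l$ for all three pairings of the indices. These conditions say that a symmetric polynomial in the $s_k^2$ does not vanish. That polynomial is analytic in $t$, so the conditions hold except at isolated times.

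At all other times, first-order perturbation theory gives $\dot s_k=\sum_lM_{kl}s_l$, where $A$ and $B$ are compressed to the Schmidt bases \cite{Dur,Malvetti}. With $p=\nabla\Theta$,
\[
\dot\Theta=-\sum_{k<l}c_{kl}M_{kl},\qquad c_{kl}=s_kp_l-s_lp_k .
\]
It remains to show that $c$ is admissible.

\emph{Case II.} Here $\Theta=\arctan(s_2/s_1)+\arccos\sqrt{s_1^2+s_2^2}$. Put
\[
\delta=\alpha-\beta,\qquad x=(\cos\delta,\sin\delta),\qquad y=(\cos\zeta,\sin\zeta).
\]
Then $p=-(x_1,x_2,0,0)/(\sin\beta\cos\beta)$, and so
\begin{equation}\label{eq:cII}
c_{12}=1,\qquad c_{34}=0,\qquad c_{k,l+2}=x_ky_l/\cos\beta\quad(k,l=1,2).
\end{equation}
The ordering $s_3\le s_2$ and the inequality $\sin2\alpha\le\sin2\zeta$ give
\[
\tan\beta\le\frac{\sin\alpha}{\cos\zeta}\le\frac{\sin\alpha+\sin\zeta}{\cos\alpha+\cos\zeta}=\tan\frac{\alpha+\zeta}2 .
\]
Together with $\alpha\le\zeta$, this shows that $\zeta-|\delta|\ge\beta$.

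Since $|\delta|\le\zeta\le\pi/4$, we can write $y=\lambda(|x_1|,|x_2|)+\lambda'(1,1)$ with $\lambda,\lambda'\ge0$. Apply Lemma~\ref{lem:matrix}(a) to the first part and Eq.~\eqref{eq:row} to the second:
\[
\Bigl|\sum x_ky_lM_{k,l+2}\Bigr|\le\bigl[\lambda+\lambda'(|x_1|+|x_2|)\bigr](1-|M_{12}|).
\]
The bracket equals $|x_1|y_1+|x_2|y_2=\cos(\zeta-|\delta|)\le\cos\beta$. Hence the array \eqref{eq:cII} is admissible. The same argument covers this array when $\zeta=\alpha\ge\beta$.

\emph{Case I.} Define an array $c(q)$, affine in $q$, by
\begin{align*}
c_{12}+c_{34}&=1, & c_{12}-c_{34}&=\cos2\beta-q\sin2\beta,\\
c_{13}+c_{24}&=1, & c_{13}-c_{24}&=\cos2\alpha-q\sin2\alpha,\\
c_{14}+c_{23}&=\sin2\alpha+q\cos2\alpha, & c_{14}-c_{23}&=\sin2\beta+q\cos2\beta .
\end{align*}
With $u=s_1-s_4$ and $v=s_2+s_3$, the gradient is $p=(-v,u,u,v)/R^2$. Substitution gives
\[
c=\frac QR\,c(0)+\Bigl(1-\frac QR\Bigr)\bigl(\tfrac12,\tfrac12;\tfrac12,\tfrac12;0,0\bigr).
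\]
The last array is admissible by Eq.~\eqref{eq:row} for $k=1$ and $k=4$. To show that $c(0)$ is admissible, we find an admissible $c(q)$ on each side of $q=0$.

For $q=-\tan\beta$, the array $c(q)$ is exactly \eqref{eq:cII} with $\zeta=\alpha$.

For $q=\tan\eta$ with $\eta=\pi/4-\alpha$, we have $c_{14}+c_{23}=1$. The array then has the form in Lemma~\ref{lem:matrix}(b), with
\[
b_1=\frac{\cos(2\beta+\eta)}{\cos\eta},\qquad b_2=\tan\eta,\qquad b_3=\frac{\sin(2\beta+\eta)}{\cos\eta}.
\]
Because $\eta\le2\beta+\eta\le\pi/2-\eta$, all $|b_i|\le1$, and
\[
1-\sum_ib_i^2+2b_1b_2b_3=\frac{\tan\eta}{\cos^2\eta}\bigl[\sin(4\beta+2\eta)-\sin2\eta\bigr]\ge0 .\qedhere
\]
\end{proof}

\subsection{The Action of One Bond}

The noise will depend on the lengths of the single-qubit Bloch vectors, so we now relate these lengths to $\mu_1$ and $\mu_2$. Consider two qubits whose joint state has eigenvalues $s_k^2$. Write their Bloch vectors as $r_i\bm a_i$ with $|\bm a_i|=1$. For a bond $h$ between them, define
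\[
f_i=\frac{i}{2J}\bigl\langle[\bm a_i\cdot\bm\sigma_i,\,h]\bigr\rangle .
\]

\begin{lemma}\label{lem:bond}
If $S^2+C^2=1$, then
\begin{align}
S(r_1+r_2)+C(f_1+f_2)&\le\mu_1+\mu_2,\label{eq:lin}\\
r_1^2+f_1^2+r_2^2+f_2^2&\le\mu_1^2+\mu_2^2.\label{eq:quad}
\end{align}
\end{lemma}

\begin{proof}
By convexity we may take $h$ to be a single Ising term. Choose local axes so that $h=JZ_1Z_2$ and $\bm a_i=(\sin\chi_i,0,\cos\chi_i)$. Then $f_1=\sin\chi_1\langle Y_1Z_2\rangle$ and $f_2=\sin\chi_2\langle Z_1Y_2\rangle$. Form the matrix
\[
\mathsf G=\begin{pmatrix}
\langle X_1\rangle&\langle Y_1Z_2\rangle&\langle Z_1\rangle&\langle Y_1X_2\rangle\\
\langle Z_1Y_2\rangle&-\langle X_2\rangle&-\langle X_1Y_2\rangle&\langle Z_2\rangle
\end{pmatrix}.
\]
The operators $\Gamma_1,\dots,\Gamma_4$ of the first row and $\Gamma_0=Y_1Y_2$ anticommute pairwise. The operators of the second row are $i\Gamma_0\Gamma_\nu$.

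An orthogonal change of the columns preserves this structure. So does a rotation of the rows, which is a conjugation by $e^{i\omega\Gamma_0}$ for some angle $\omega$. The singular values $g_1\ge g_2$ of $\mathsf G$ are therefore the expectations of $\Gamma_1'$ and $\pm i\Gamma_0\Gamma_2'$, for another such anticommuting family.

These two observables commute and square to $I$. They are traceless, and so is their product. Hence they are jointly unitarily equivalent to $Z_1,Z_2$, which gives $g_1\le\mu_1$ and $g_1+g_2\le\mu_1+\mu_2$. It follows that $g_1^2+g_2^2\le\mu_1^2+\mu_2^2$. This proves \eqref{eq:quad}, because row $i$ has squared norm at least $r_i^2+f_i^2$.

The left side of \eqref{eq:lin} is the sum of the inner products of the two rows with
\[
(S\sin\chi_1,\ C\sin\chi_1,\ S\cos\chi_1,\ 0),\qquad(C\sin\chi_2,\ -S\sin\chi_2,\ 0,\ S\cos\chi_2).
\]
These vectors are orthogonal and have norm at most $1$. The sum is therefore at most $g_1+g_2$.
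\end{proof}

\subsection{Evolution of the System}

We now run an arbitrary protocol backwards from the target, without noise. Let $U(T,t)$ be its propagator, and put
\[
\ket{\psi(t)}=U(T,t)^\dagger\ket\cC,\qquad\theta=2J(T-t)\in[0,\pi/2].
\]
If $T<\tau$, we first add a waiting period with $H=0$ at the start. This changes nothing, even with noise, because $\ket0^{\otimes N}$ is stationary. Write $S=\sin\theta$ and $C=\cos\theta$, and let a prime denote $d/d\theta$. Let $r_j(\theta)$ be the Bloch length of qubit $j$ in $\ket\psi$.

\begin{theorem}[Polarization bounds]\label{thm:pol}
Every protocol satisfies, on the ring and on the chain,
\begin{equation}\label{eq:pol1}
\sum_jr_j(\theta)\le\sum_j\sin^{n_j}\theta .
\end{equation}
On the ring it also satisfies
\begin{align}
\int_0^{\pi/2}\sum_j\bigl(r_j+\tfrac14r_j^2\bigr)\,d\theta&\le N\int_0^{\pi/2}\bigl(S^2+\tfrac14S^4\bigr)\,d\theta,\label{eq:pol2}\\
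\int_0^{\pi/2}\sum_jr_j^2\,d\theta&\le0.65\,N .\label{eq:pol3}
\end{align}
\end{theorem}

\begin{proof}
Pass to the frame that removes the local fields and pulses. This preserves the $r_j$ and the constraint on the bonds. The Bloch vectors are then Lipschitz, and $r_j(0)=0$. For almost every $\theta$, the derivative $r_j'$ is the sum of the quantities $f_j$ over the bonds at $j$. Where $r_j=0$ any $\bm a_j$ may be used, since a Lipschitz function has zero derivative almost everywhere on its zero set.

An interior pair has $\Theta=\pi/2$ at $\theta=0$, and two bonds join it to the other qubits. Theorem~\ref{thm:speed} with $G=2J$ gives $\Theta\ge\pi/2-\theta$. The angles $\pi/2-2\beta$ and $\pi/2-2\alpha$ thus sum to at most $2\theta$. Increase them within $[0,\pi/2]$ until the sum is $2\theta$. By \eqref{eq:mu}, there is then a $\delta$ such that
\begin{equation}\label{eq:pair}
\mu_1\le\sin(\theta+\delta),\qquad\mu_2\le\sin(\theta-\delta),\qquad\theta\pm\delta\in[0,\pi/2].
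\end{equation}
In particular $\mu_1+\mu_2\le2S$.

\emph{Proof of \eqref{eq:pol1}.} Let $P=\sum_jr_j$. On the ring, summing \eqref{eq:lin} over the bonds gives
\[
CP'+2SP\le2NS .
\]
On the chain, Eq.~\eqref{eq:onebond} gives $s_1^2\le\cos^2(\pi/4-\theta/2)=(1+S)/2$ across every bond. Hence $r_1,r_N\le S$, and the two end pairs have $\mu_1+\mu_2\le2s_1^2\le1+S$. Summing \eqref{eq:lin} now gives
\[
CP'+2SP\le2(N-3)S+2(1+S)+S(r_1+r_N)\le2(N-2)S+2+2S^2 .
\]
In both geometries $P_*=\sum_jS^{n_j}$ satisfies the final relation with equality. Therefore $(P-P_*)/C^2$ is nonincreasing. It starts at $0$, which proves \eqref{eq:pol1}.

\emph{Proof of \eqref{eq:pol2}.} For each bond define the deficits
\[
\varepsilon=2S-S(r_1+r_2)-C(f_1+f_2),\qquad\varepsilon_0=2S-\mu_1-\mu_2 .
\]
They satisfy $\varepsilon\ge\varepsilon_0\ge0$. Put $m=\max(S^2,C^2)$. We claim that
\begin{equation}\label{eq:stab}
(\mu_1-S)^2+(\mu_2-S)^2\le(2m/S)\,\varepsilon_0 .
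\end{equation}
The left side minus the right side increases with each $\mu_i\ge0$, so we may assume equality in \eqref{eq:pair}. Then $\varepsilon_0=2S(1-\cos\delta)$, and the left side is
\[
2(1-\cos\delta)\bigl[S^2(1-\cos\delta)+C^2(1+\cos\delta)\bigr]\le4m(1-\cos\delta).
\]
This proves the claim. From \eqref{eq:quad} and \eqref{eq:stab},
\[
\sum_{i=1,2}\bigl[(r_i-S^2)^2+(f_i-SC)^2\bigr]\le\sum_{i=1,2}(\mu_i-S)^2+2S(\varepsilon-\varepsilon_0)\le\frac{2m}S\,\varepsilon .
\]
Set $\xi_j=r_j-S^2$ and sum over the bonds. Since $\xi_j'$ is the sum of two terms $f_j-SC$,
\begin{equation}\label{eq:deficit}
-\sum_j(C\xi_j'+2S\xi_j)=\sum_{\text{bonds}}\varepsilon\ \ge\ \frac Sm\sum_j\bigl(\xi_j^2+\tfrac14\xi_j'^2\bigr).
\end{equation}

Twice the left side of \eqref{eq:pol2} minus twice the right side is
\[
D=\sum_j\int_0^{\pi/2}\bigl[(2+S^2)\xi_j+\tfrac12\xi_j^2\bigr]\,d\theta .
\]
Let $K(\theta)=\int_\theta^{\pi/2}(2+S^2)C^2$, which is $O(C^3)$. Integration by parts gives $\int(2+S^2)\xi_j=\int KC^{-3}(C\xi_j'+2S\xi_j)$. With $w=KS/(mC^3)$, Eq.~\eqref{eq:deficit} yields
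\[
D\le-\sum_j\int\bigl[w\bigl(\xi_j^2+\tfrac14\xi_j'^2\bigr)-\tfrac12\xi_j^2\bigr]\,d\theta .
\]
Now use $\frac14w\xi'^2\ge-SC\,\xi\xi'-S^2C^2\xi^2/w$ and $-\int SC\,\xi\xi'=\frac12\int\xi^2\cos2\theta$. We obtain
\[
D\le-\sum_j\int\bigl[w-S^2-S^2C^2/w\bigr]\,\xi_j^2\,d\theta .
\]
The bracket is nonnegative if $w\ge1$ or if $w\ge S(1+S/2)$. One of these always holds, as follows from
\[
K-C^3=\int_\theta^{\pi/2}(1-S)(2-S)C^2\ \ge0 .
\]
\begin{itemize}
\item If $\theta\ge\pi/4$, then $w\ge1/S\ge1$.
\item If $\pi/6\le\theta\le\pi/4$, then $C^2(1+S/2)\le1$, so $w\ge S/C^2\ge S(1+S/2)$.
\item If $\theta\le\pi/6$, replace $C^2$ by $C^3$ in the integral and substitute $u=1-S$. This gives $K-C^3\ge\int_0^{1/2}2u^2du=\frac1{12}$. Hence $K/C^3\ge\frac{13}{12}>1+\frac S2-S^2\ge C^2(1+\frac S2)$, and again $w\ge S(1+S/2)$.
\end{itemize}
Thus $D\le0$.

\emph{Proof of \eqref{eq:pol3}.} By \eqref{eq:pair}, $\mu_1^2+\mu_2^2\le1-\cos2\theta\cos2\delta\le2y^2$, where $y=\sqrt2\,SC$ for $\theta\le\pi/4$ and $y=S$ afterwards. Let $x^2=N^{-1}\sum_jr_j^2$. Summing \eqref{eq:quad} over the bonds gives $x^2+x'^2/4\le y^2$. Hence $Cx'+2Sx\le2y$, that is, $(x/C^2)'\le2y/C^3$. With $\kappa=3-2\sqrt2$, integration gives
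\[
x\le2\sqrt2\,C(1-C)\quad(\theta\le\pi/4),\qquad x\le S^2+\kappa C^2\quad(\theta\ge\pi/4).
\]
Therefore
\[
\int_0^{\pi/2}x^2\le\Bigl(\frac{7\pi}4+4-\frac{20\sqrt2}3\Bigr)+\Bigl(\frac{3\pi}{32}+\frac14\Bigr)+\frac{\kappa\pi}{16}+\kappa^2\Bigl(\frac{3\pi}{32}-\frac14\Bigr)=0.6492\ldots\qedhere
\]
\end{proof}

\subsection{Verifying That the Bounds Are Attained}

Under $H_0$, each neighbor of qubit $j$ has $X=\pm1$ with equal weight and rotates that qubit about $x$ by $\pm2Jt$. The Bloch vector therefore stays along $+z$, with length
\begin{equation}\label{eq:free}
r_j=\cos^{n_j}(2Jt).
\end{equation}
For $T=\tau$ this is $\sin^{n_j}\theta$. So $H_0$, followed by the final single-qubit rotations, gives equality in \eqref{eq:pol1} and \eqref{eq:pol2}.

\section{Methodology}

\subsection{Decoherence Effects: $T_1$ and $T_2$}

The two noise channels of Ref.~\cite{Sharma} are taken in their standard Lindblad form. On every qubit the jump operators are
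\[
\sqrt{\gamma_1}\,\ket0\!\bra1\quad\text{and}\quad\sqrt{\gamma_\phi/2}\,Z,\qquad
\gamma_1=\frac1{T_1},\quad\gamma_\phi=\frac1{T_2}-\frac1{2T_1}.
\]
They do not depend on the controls. We write $\gamma=\gamma_1+\gamma_\phi$.

Suppose a qubit has a Bloch vector of length $r$ and vertical component $z$. The variances $\langle L^\dagger L\rangle-|\langle L\rangle|^2$ of its two jump operators sum to
\begin{equation}\label{eq:ell}
\ell=\gamma_1\Bigl(\frac{1-z}2-\frac{r^2-z^2}4\Bigr)+\gamma_\phi\frac{1-z^2}2
\ \ge\ \gamma_1\frac{1-r}2+\gamma_\phi\frac{1-r^2}2 .
\end{equation}
The inequality follows from $|z|\le r\le1$. It is an equality when $z=r$.

\subsection{Fidelity: Definition and Estimate}

The fidelity of a protocol is $F=\bra\cC\rho(T)\ket\cC$, and $F_{\rm opt}$ is its supremum over all protocols. Define the \emph{exposure}
\[
\cE=\int_{T-\tau}^T\sum_j\ell_j\,dt=\frac{2\tau}\pi\int_0^{\pi/2}\sum_j\ell_j\,d\theta ,
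\]
where $\ell_j$ is evaluated in the backward state $\ket{\psi(t)}$.

Integrated variances of this kind give the usual first-order error \cite{Abad}. That expansion requires $N\gamma T\ll1$, which fails for long arrays or long protocols. The following estimate, proved in Appendix~2, has no such restriction. From here on, $c$ and $c_0$ denote positive absolute constants.

\begin{lemma}\label{lem:fid}
If $\gamma\tau\le c_0$, every protocol satisfies $-\ln F\ge\cE-cN(\gamma\tau)^2$. If moreover $T=\tau$ and the noiseless protocol prepares $\ket\cC$ exactly, then $|\ln F+\cE|\le cN(\gamma\tau)^2$.
\end{lemma}

\section{Results}

By \eqref{eq:free} and \eqref{eq:ell}, the field-free protocol $H_0$ has exposure
\begin{equation}\label{eq:Estar}
\cE_*=\tau\times\begin{cases}
N\bigl(\frac14\gamma_1+\frac5{16}\gamma_\phi\bigr)&\text{on the ring},\\[3pt]
(N-2)\bigl(\frac14\gamma_1+\frac5{16}\gamma_\phi\bigr)+\bigl(1-\frac2\pi\bigr)\gamma_1+\frac12\gamma_\phi&\text{on the chain}.
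\end{cases}
\end{equation}
We compare all other protocols with it.

\subsection{Ideal Evolution}

\begin{theorem}\label{thm:time}
Consider a ring with $N\ge4$, or a $2\times n$ ladder with $n\ge2$, with couplings as in \eqref{eq:H} on its edges. The minimum time needed to prepare its cluster state from a product state is exactly $\tau$.
\end{theorem}

\begin{proof}
Take two neighbors on the ring, or an end rung of the ladder. This pair is maximally mixed in the target, and two bonds join it to the rest. Its angle $\Theta$ must go from $0$ to $\pi/2$, so $2JT\ge\pi/2$ by Theorem~\ref{thm:speed}. Ising evolution attains this time.
\end{proof}

This proves the numerical values found in Ref.~\cite{Fisher} for the graphs $C_4$ and $G_{2,3}$, and extends them to all sizes.

\subsection{$T_1$ Relaxation}

For $\gamma_\phi=0$, Eqs.~\eqref{eq:ell} and \eqref{eq:pol1} give $\cE\ge\cE_*$ for every protocol, in both geometries. For the open chain of any length $N\ge4$, Lemma~\ref{lem:fid} then yields
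\[
-\ln F_{\rm opt}=\Bigl(\frac N4+\frac12-\frac2\pi\Bigr)\frac\tau{T_1}\,\bigl[1+O(\tau/T_1)\bigr].
\]

\subsection{$T_2$ Dephasing}

For $\gamma_1=0$ on the ring, Eq.~\eqref{eq:pol3} gives
\[
\cE\ge N\gamma_\phi\tau\Bigl(\frac12-\frac{0.65}\pi\Bigr)>0.293\,N\gamma_\phi\tau .
\]
The optimal coefficient thus lies between $0.293$ and $5/16$, whereas for relaxation it is $1/4$. At equal rates, dephasing is the more harmful channel even under optimal control. This extends the comparison made in Ref.~\cite{Sharma}.

\subsection{Combined Decoherence}

\begin{theorem}[Optimal fidelity]\label{thm:main}
For all $N\ge4$ and $\gamma\tau\le c_0$,
\[
\cE_*-\Delta-cN(\gamma\tau)^2\ \le\ -\ln F_{\rm opt}\ \le\ \cE_*+cN(\gamma\tau)^2 ,
\]
where
\begin{align*}
\Delta_{\rm ring}&=0.02\,N\tau\max\bigl(0,\ \gamma_\phi-\tfrac14\gamma_1\bigr),\\
\Delta_{\rm chain}&=\min\Bigl\{\Delta_{\rm ring}+c\gamma\tau,\ \ \gamma_\phi\tau\Bigl(\frac{N-2}{16}+\frac2\pi-\frac12\Bigr)\Bigr\}.
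\end{align*}
In particular $\Delta_{\rm ring}=0$ when $T_2\ge4T_1/3$, and $\Delta_{\rm ring}\le0.064\,\cE_*$ for all rates.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:fid} applied to $H_0$. For the lower bound we must show that $\cE\ge\cE_*-\Delta$ for every protocol. By \eqref{eq:ell}, this reduces to bounding the integral of $\sum_j(\gamma_1r_j+\gamma_\phi r_j^2)$.

On the ring with $\gamma_\phi\le\gamma_1/4$, add $(\gamma_1-4\gamma_\phi)$ times the integral of \eqref{eq:pol1} to $4\gamma_\phi$ times \eqref{eq:pol2}. This gives $\cE\ge\cE_*$. For $\gamma_\phi>\gamma_1/4$, add $\gamma_1$ times \eqref{eq:pol2} to $(\gamma_\phi-\gamma_1/4)$ times \eqref{eq:pol3}, and use $(0.65-3\pi/16)/\pi<0.02$.

On the chain, the second entry of the minimum follows from $r_j^2\le r_j$ and \eqref{eq:pol1}. For the first entry, regard the protocol as a ring protocol whose closing bond is switched off. The two targets differ only by $\mathrm{CZ}_{N,1}$. By the locality estimate \eqref{eq:LR} in Appendix~2, the two backward Bloch vectors at distance $k$ from the ends differ by at most $ce^{-5k}$. The two exposures therefore differ by at most $c\gamma\tau$.
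\end{proof}

For two natural classes of protocols, $\cE\ge\cE_*$ holds at \emph{all} values of $T_1$ and $T_2$.

\paragraph{Uniform controls on a ring.} If the controls are translation invariant, all $r_j$ are equal. Then \eqref{eq:pol1} gives $r_j\le S^2$, and \eqref{eq:ell} gives the claim.

\paragraph{Exact protocols of duration $\tau$ on the charge-qubit chain.} Let $h_j=J_j(t)X_jX_{j+1}$ with $|J_j|\le J$, and allow arbitrary local controls. Suppose the noiseless protocol reaches $\ket\cC$ at time $\tau$. By \eqref{eq:onebond}, $\arccos s_1=Jt$ across every bond $j$.

Write $\ket\psi=\cos(Jt)\ket{ab}+\sin(Jt)\ket\chi$, where $\ket{ab}$ is the leading Schmidt term. For almost every $t$,
\[
-J\sin(Jt)=\dot s_1=J_j\sin(Jt)\,\im\bra{ab}X_jX_{j+1}\ket\chi .
\]
This forces $|J_j|=J$ and $\ket\chi=-i(J_j/J)X_jX_{j+1}\ket{ab}$. Hence $\ket\psi=e^{-ith_j}\ket{ab}$, with $h_j$ evaluated at time $t$. Since $\ket\chi$ lies in $a^\perp\otimes b^\perp$, it also forces $\langle X_j\rangle=\langle X_{j+1}\rangle=0$.

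The $h_j$ commute, so $e^{it\sum_jh_j}\ket\psi$ is a product across every bond. It is therefore a product of single-qubit states with $\langle X_j\rangle=0$. The Bloch lengths are then given by \eqref{eq:free}, and \eqref{eq:ell} gives the claim.

\subsection{Comparison with the One-Step Protocol}

The fields in $H_Y$ commute with $H_0$. They leave the lengths \eqref{eq:free} unchanged but tilt the Bloch vectors, so that $z_j=r_j\cos(2n_jJt)$. The time averages of $(z,z^2,r^2)$ are $(\frac14,\frac7{32},\frac38)$ in the interior and $(\frac12,\frac38,\frac12)$ at the ends. For every $N$, the chain protocol of Refs.~\cite{You,Sharma} therefore has exposure
\[
\cE_Y=\tau\Bigl[(N-2)\Bigl(\frac{43}{128}\gamma_1+\frac{25}{64}\gamma_\phi\Bigr)+\frac7{16}\gamma_1+\frac58\gamma_\phi\Bigr].
\]

The table evaluates our formulas, in units of $\tau/T_1$, at the values $T_1=262.69\,\mu$s and $T_2=176.67\,\mu$s used in Ref.~\cite{Sharma}.

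\begin{center}
\begin{tabular}{lccc}
\hline
 & $H_Y$ & $H_0$ & Lower bound for all protocols\\
\hline
Four-qubit chain & $2.50$ & $1.97$ & $1.71$\\
Long chain or ring, per qubit & $0.721$ & $0.558$ & $0.543$\\
\hline
\end{tabular}
\end{center}

For a long array, removing the fields lowers the leading error exponent by about $23\%$ at the same $J$. No further pulse design can lower it by more than another $2.7\%$.

\section{Discussions and Future Work}

The optimal protocol is available in the circuit of Ref.~\cite{You}. There the single-qubit term is proportional to $\cos(\pi\Phi_j/\Phi_0)$, while the coupling is proportional to a product of factors $\sin(\pi\Phi_j/\Phi_0)$. Biasing every loop at half a flux quantum removes the fields and also maximizes $J$.

The lower bounds use only the last interval of length $\tau$, and they allow any state at the start of that interval. Cooling, measurement or error correction performed earlier cannot evade them. Within the last interval we do assume Hamiltonian control of the $N$ qubits alone and Markovian noise that is independent of the controls. Slow charge noise, which echo sequences can suppress, lies outside this model. We have not evaluated the constants $c$ and $c_0$.

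Some questions remain open. For unrestricted controls and $T_2<4T_1/3$, we have bracketed the optimal coefficient but not determined it. The boundary term of an open chain with dephasing is also only bracketed. Square lattices need a new idea, because two neighboring qubits there have more than two outside bonds.

\section{Conclusions}

A four-level system needs exactly twice as much Ising interaction to gain two ebits as to gain one. Applied to every pair of neighbors, this speed limit bounds how polarized the qubits can be shortly before they form a cluster state, and hence how much noise they must absorb. The bound fixes the minimum preparation time of ring and ladder cluster states. It also fixes the leading fidelity exponent per qubit of 1D cluster states, exactly for $T_2\ge4T_1/3$ and within $6.4\%$ otherwise.

\appendix
\section*{Appendix}

\subsection*{1. Proof of Lemma~\ref{lem:matrix}}

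\paragraph{Part (a).} Let $a,b$ be the upper left $2\times2$ blocks of $A,B$, and put $E=I-a^2$ and $E'=I-b^2$. The lower left block $A_{\rm off}$ of $A$ satisfies $A_{\rm off}^\dagger A_{\rm off}\le E$, and similarly for $B$.

The sum in (a) is, up to sign, the imaginary part of the matrix element of $A\otimes B$ between the unit vectors $x_1\ket{11}+x_2\ket{22}$ and $y_1\ket{33}+y_2\ket{44}$. Its square is therefore at most $\sum_{k,l}x_kx_l\re(E_{kl}E'_{kl})$. With $e=|M_{12}|$, it suffices to show that the $2\times2$ matrix
\[
W_{kl}=(1-e)^2\delta_{kl}-\re(E_{kl}E'_{kl})
\]
is positive semidefinite.

Put $p=|a_{12}|$ and $q=|b_{12}|$. By symmetry we may assume $p\le q$. Then $e\le pq\le q^2$, and
\[
g:=(1-e)^2-(1-p^2)(1-q^2)\ge(1-e)^2-(1-pq)^2\ge2(1-q^2)(pq-e)\ge0 .
\]
We have $E_{kk}=1-p^2-a_{kk}^2\ge0$ and $E'_{kk}\le1-q^2$, so $W_{kk}\ge g+(1-q^2)a_{kk}^2$. By Cauchy--Schwarz,
\[
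W_{11}W_{22}\ge g(1-q^2)(\tr a)^2\ge2(1-q^2)^2(pq-e)(\tr a)^2 .
\]

The eigenvalues of $b$ lie in $[-1,1]$ and differ by at least $2q$, so $|\tr b|\le2(1-q)$. Since $E_{12}=-a_{12}\tr a$ and $E'_{12}=-b_{12}\tr b$,
\[
W_{12}^2=(\tr a)^2(\tr b)^2(p^2q^2-e^2)\le2\,[2q(1-q)]^2(pq-e)(\tr a)^2 .
\]
Finally $2q(1-q)\le1-q^2$, so $\det W\ge0$.

\paragraph{Part (b).} The array is nonnegative, and $|M_{kl}|\le(|A_{kl}|^2+|B_{kl}|^2)/2$. It therefore suffices to prove $\sum_{k<l}c_{kl}|A_{kl}|^2\le1$. This expression is convex in $A$, so we may assume $A^2=I$. Define
\[
\bm e_1=(1,1,1),\quad\bm e_2=(1,-1,-1),\quad\bm e_3=(-1,1,-1),\quad\bm e_4=(-1,-1,1),
\]
and $y_k=(1+\bm b\cdot\bm e_k)/4$ with $\bm b=(b_1,b_2,b_3)$. Then $c_{kl}=y_k+y_l$ and $\sum_ky_k=1$. With $d_k=A_{kk}$,
\[
\sum_{k<l}c_{kl}|A_{kl}|^2=1-\sum_ky_kd_k^2 .
\]
We must show that $\sum_ky_kd_k^2\ge0$.

Any real vector $d$ with zero sum has the form $d_k=\bm t\cdot\bm e_k$. For such a vector,
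\[
\sum_ky_kd_k^2=|\bm t|^2+2(b_1t_2t_3+b_2t_1t_3+b_3t_1t_2)\ge0,
\]
because the hypothesis says that all principal minors of this form are nonnegative. This settles the case $\tr A=0$. The case $A=\pm I$ is trivial.

In the remaining case $A=\pm(I-2\ket v\!\bra v)$. Up to an overall sign, $d_k\in[-1,1]$ and $\sum_kd_k=2$. If all $y_k\ge0$, there is nothing to prove. Otherwise exactly one $y_m$ is negative, because all $y_k+y_l\ge0$. The other three $d_k$ sum to $2-d_m\ge1$. Scale them down until their sum is $1$, and replace $d_m$ by $-1$. Neither change increases $\sum_ky_kd_k^2$, and the new vector has zero sum. \qed

\subsection*{2. Proof of Lemma~\ref{lem:fid}}

\paragraph{Interaction picture.} Let $V$ be the circuit of Hadamard and CZ gates with $V\ket0^{\otimes N}=\ket\cC$, and put $W(t)=U(T,t)^\dagger V$. The state $\tilde\rho=W^\dagger\rho W$ evolves under a purely dissipative generator $\mathcal K(t)$ with jump operators $W^\dagger LW$. Let $\Lambda$ be its propagator over $[T-\tau,T]$.

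We work in the space of operators with the Hilbert--Schmidt inner product. There $\Omega=(\ket0\!\bra0)^{\otimes N}$ is a product unit vector, and $\int\langle\Omega,\mathcal K\Omega\rangle\,dt=-\cE$. Every density matrix has norm at most $1$, so
\begin{equation}\label{eq:CS}
F^2=\langle\Omega,\Lambda\tilde\rho(T-\tau)\rangle^2\le\langle\Omega,\Lambda\Lambda^\dagger\Omega\rangle .
\end{equation}
For an exact protocol with $T=\tau$ we have $F=\langle\Omega,\Lambda\Omega\rangle$.

Both $\Lambda$ and $\Lambda\Lambda^\dagger$ are time-ordered exponentials, over times $\tau$ and $2\tau$ respectively. For either one, multiply the generator by $z\in\mathbb C$ and call the expectation in $\Omega$ of the result $\mathcal Z(z)$. Then $\mathcal Z(0)=1$, and $\mathcal Z'(0)$ equals $-\cE$ or $-2\cE$ respectively.

\paragraph{Locality.} We use the Lieb--Robinson bound in the following form \cite{LR,NSY}. For a single-site operator $O$ and $T-t\le\tau$, there are operators $O_k$, supported within distance $k$ of that site, such that $\|O_k\|\le\|O\|$ and
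\begin{equation}\label{eq:LR}
\|U(T,t)\,O\,U(T,t)^\dagger-O_k\|\le c\,e^{-5k}\|O\| .
\end{equation}
The constant is absolute, because $J\tau=\pi/4$ and the on-site terms can be removed by a change of frame.

Conjugation by $V$ extends a support by at most one site on each side. Telescoping in $k$ therefore writes either generator as $\sum_X\mathcal K_X(t)$, where $\mathcal K_X$ acts on the set of sites $X$ and
\[
\max_i\sum_{X\ni i}b_X\,e^{2|X|}\le c\gamma\tau=:\epsilon,\qquad b_X=\int\|\mathcal K_X\|\,dt .
\]

\paragraph{Cluster expansion.} Group the factors of each term of the Dyson series into connected components of overlapping supports. Since $\Omega$ is a product vector, $\mathcal Z(z)=\sum\prod_Yw(Y)$, where the sum runs over families of disjoint sets $Y$. The weights satisfy
\[
|w(Y)|\le\sum_{n\ge1}\frac{|z|^n}{n!}\sum_{\substack{X_1,\dots,X_n\text{ connected}\\X_1\cup\dots\cup X_n=Y}}b_{X_1}\cdots b_{X_n}.
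\]

Let $|z|\le1/\epsilon$. Bound each connected family by its spanning trees, rooted at a set that contains the site $i$. This gives
\[
\sum_{Y\ni i}|w(Y)|e^{|Y|}\le|z|\sum_{X\ni i}b_Xe^{|X|}\,t_X .
\]
Here the tree sum $t_X$ is the limit of the iteration
\[
t_X\mapsto\exp\Bigl(|z|\sum_{X'\cap X\ne\emptyset}b_{X'}e^{|X'|}t_{X'}\Bigr),
\]
started from $1$. By induction $t_X\le e^{|X|}$. Hence $\sum_{Y\ni i}|w(Y)|e^{|Y|}\le1$ for every site $i$.

Under this condition, the Koteck\'y--Preiss theorem \cite{KP} states that $\mathcal Z\ne0$ and $|\ln\mathcal Z|\le N$. So $\ln\mathcal Z$ is analytic and bounded by $N$ on the disc $|z|\le1/\epsilon$. For $\epsilon\le1/2$, Cauchy's estimates give
\[
|\ln\mathcal Z(1)-\mathcal Z'(0)|\le N\sum_{n\ge2}\epsilon^n\le2N\epsilon^2 .
\]
Applied to \eqref{eq:CS}, this proves the first claim of the lemma. Applied to $\langle\Omega,\Lambda\Omega\rangle$, it proves the second. \qed

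\end{document}
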